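\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ext}{\mbox{$\bigwedge$}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\Diag}{Diag}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\title{Tropical eigenvalue bounds by diagonal scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of a complex matrix and
$\gamma_1,\dots,\gamma_n$ its tropical eigenvalues, largest modulus first.
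Akian, Gaubert and Marchesini proved that
$|\lambda_1\dotsm\lambda_k|\leq U_k\,\gamma_1\dotsm\gamma_k$, where $U_k$ is
the spectral radius of the $k$th permanental compound of the pattern of the
matrix. We give a short elementary proof, with the same constant and no
assumption on the matrix. After a suitable diagonal similarity, the inequality
follows by expanding the $k\times k$ minors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: from roots of polynomials to eigenvalues of matrices}
Classical inequalities of Hadamard, Ostrowski and P\'olya compare the product
of the $k$ largest moduli of the roots of a polynomial with the product of its
$k$ largest \emph{tropical roots}, which can be read on a Newton polygon;
see~\cite{ostrowski}. In~\cite{agm}, Akian, Gaubert and Marchesini found a
counterpart of the upper bound for matrices. The place of the tropical roots is
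taken by the \emph{tropical eigenvalues} $\gamma_1\geq\dots\geq\gamma_n$, the
breakpoints of the value of an assignment problem depending on one parameter.
If $A\in\C^{n\times n}$ has eigenvalues $\lambda_1,\dots,\lambda_n$, with
$|\lambda_1|\geq\dots\geq|\lambda_n|$, their theorem states that
\begin{equation}\label{e-main}
 |\lambda_1\dotsm\lambda_k|\leq
 \rho\bigl(\ext^k_{\per}(\pat A)\bigr)\,\gamma_1\dotsm\gamma_k
 \qquad\text{for all } k\in[n]:=\{1,\dots,n\}.
\end{equation}
Here $\rho$ is the spectral radius, $\pat A$ is the $0/1$ matrix marking the
nonzero entries of $A$, and $\ext^k_{\per}$ is the matrix of $k\times k$
subpermanents. The case $k=1$ is due to Friedland~\cite{friedland}.

\subsection{Main result}
Our contribution is a simpler proof of~\eqref{e-main}, restated below as
Theorem~\ref{th-main}. Suppose first that $\gamma_k>0$. We find a diagonal
similarity of $A$ after which the rows are bounded in modulus by numbers
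$r_1,\dots,r_n$ satisfying
\[
 r_i\geq\gamma_k \quad\text{for all } i,
 \qquad
 r_1\dotsm r_n=\gamma_1\dotsm\gamma_k\,\gamma_k^{\,n-k}.
\]
Any $k$ of the $r_i$ then have product at most $\gamma_1\dotsm\gamma_k$. This
number therefore bounds every term of every $k\times k$ minor,
and~\eqref{e-main} follows by counting the nonzero terms. Working with a
parameter $t>\gamma_k$ in place of $\gamma_k$ lets us treat the case
$\gamma_k=0$ at the same time.

\subsection{Related work}
The only earlier proof of~\eqref{e-main} known to us is the one in~\cite{agm}.
It has two parts. The first bounds the spectral radius of an entrywise product,
using Kingman's log-convexity theorem and Friedland's limit theorem for
entrywise powers. The second bounds the cycle means of a tropical compound
matrix, using a Hall--Birkhoff decomposition of integer circulations and the
concavified coefficients of the tropical characteristic polynomial. The parts
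are joined by Cuninghame-Green's theorem on the maximal cycle mean. We need
none of these results. We keep from~\cite{agm} the passage to the $k$th
compound and the counting of terms in a minor.

Our one tool, Lemma~\ref{lem-scaling}, is classical. It is a multiplicative
form of Egerv\'ary's duality theorem for the assignment problem, and its short
proof, given here in full, is the usual construction of potentials from optimal
walks; see~\cite[Chapters~8 and~17]{schrijver}. In numerical analysis it is
known as Hungarian scaling~\cite{olschowka}. Akian, Bapat and
Gaubert~\cite{abg04,abg16} used the same dual variables, at a tropical
eigenvalue, to find the leading terms of eigenvalues of perturbed matrix
polynomials. Scalings of this kind also appear in Marchesini's
thesis~\cite{marchesini}, as an aid to numerical computation. For $k=1$, our
argument reduces to the well-known similarity that brings all entries below the
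maximal cycle mean, for which see Fiedler and Pt\'ak~\cite{fiedler} and
Sergeev, Schneider and Butkovi\v{c}~\cite{ssb}. Elsner and van den
Driessche~\cite{elsner} used max-algebraic scaling to bound the Perron root.
The observation added here is that the parameter of the assignment problem sits
on the diagonal, which a diagonal similarity leaves unchanged. It thus bounds
from below the row maxima of the $n-k$ rows that a minor does not use.

Section~\ref{sec-prelim} collects the definitions and two textbook facts.
Section~\ref{sec-main} contains the whole proof. In Section~\ref{sec-full},
which the proof does not use, the same scaling gives the optimal constant for
full matrices when $k$ divides $n$.

\section{Preliminary results}\label{sec-prelim}

Absolute values, inequalities and the maximum $\oplus$ are applied to matrices
entry by entry. The identity matrix is written $\Id$.

\subsection{Tropical eigenvalues}
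The \emph{tropical permanent} of a nonnegative $n\times n$ matrix
$M=(m_{i,j})$ is
\[
 \per_{\T}M=\max_{\sigma\in S_n}\prod_{i=1}^n m_{\sigma(i),i}\,.
\]
For $A\in\C^{n\times n}$ and $t>0$, put
$q_A(t)=\per_{\T}(|A|\oplus t\,\Id)$. Expanding the products gives
$q_A(t)=\max_{0\leq j\leq n}c_jt^j$, with $c_j\geq0$ and $c_n=1$. So $q_A$ is
continuous and piecewise monomial, and its exponent is nondecreasing in $t$.

\begin{defn}
The \emph{tropical eigenvalues} $\gamma_1\geq\dots\geq\gamma_n\geq 0$ of $A$
are the points $t>0$ where the exponent of $q_A$ jumps, each repeated according
to the size of the jump, together with $0$, repeated $\min\{j\mid c_j\neq0\}$
times.
\end{defn}

Equivalently, they are given by the factorization of Cuninghame-Green and
Meijer~\cite{cgm},
\begin{equation}\label{e-factor}
 q_A(t)=\prod_{i=1}^n\max(t,\gamma_i)\qquad(t>0).
\end{equation}
Indeed, both sides are continuous and piecewise monomial, their exponents have
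the same jumps, and both equal $t^n$ for large $t$.

\subsection{Compound matrices and spectral radius}
For $I,J\subset[n]$, let $A[I,J]$ be the submatrix of $A$ with rows in $I$ and
columns in $J$.

\begin{defn}
The \emph{compound} $\ext^kA$ and the \emph{permanental compound}
$\ext^k_{\per}A$ are the matrices indexed by the $k$-element subsets of $[n]$
whose $(I,J)$ entries are $\det A[I,J]$ and $\per A[I,J]$, respectively, where
$\per$ is the ordinary permanent. The \emph{pattern} $\pat A$ is obtained from
$A$ by changing each nonzero entry to $1$.
\end{defn}

\begin{prop}[{\cite[2.15.12]{marcus}, \cite[Theorem 8.1.18]{horn}}]
\label{prop-standard}
Let $B$, $C$ be complex square matrices and $D$ a nonnegative one.
\begin{itemize}
\item[(a)] If $B$ has eigenvalues $\lambda_1,\dots,\lambda_n$, with
$|\lambda_1|\geq\dots\geq|\lambda_n|$, then
$\rho(\ext^kB)=|\lambda_1\dotsm\lambda_k|$.
\item[(b)] If $|C|\leq D$, then $\rho(C)\leq\rho(D)$.
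\end{itemize}
\end{prop}

For (a), triangularize $B$ and use the Cauchy--Binet formula. For (b), combine
$|C^m|\leq D^m$ with $\rho(C)=\lim_m\|C^m\|^{1/m}$.

\section{Main result}\label{sec-main}

\begin{thm}[Akian, Gaubert and Marchesini~\cite{agm}]\label{th-main}
Let $A\in\C^{n\times n}$ have eigenvalues $\lambda_1,\dots,\lambda_n$, with
$|\lambda_1|\geq\dots\geq|\lambda_n|$, and tropical eigenvalues
$\gamma_1\geq\dots\geq\gamma_n$. For every $k\in[n]$,
\[
 |\lambda_1\dotsm\lambda_k|\leq U_k\,\gamma_1\dotsm\gamma_k,
 \qquad\text{where } U_k=\rho\bigl(\ext^k_{\per}(\pat A)\bigr).
\]
\end{thm}

We first construct the scaling.

\subsection{Hungarian scaling}

\begin{lem}\label{lem-scaling}
Let $M$ be a nonnegative $n\times n$ matrix with $\per_{\T}M>0$. There is a
diagonal matrix $X$, with positive diagonal, such that the product of the row
maxima of $X^{-1}MX$ equals $\per_{\T}M$.
\end{lem}

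\begin{proof}
Choose a permutation $\sigma$ with $\prod_i m_{\sigma(i),i}=\per_{\T}M$. Give
the arc $(i,j)$ of the complete directed graph on $[n]$ the weight
$w_{i,j}=m_{\sigma(i),j}/m_{\sigma(i),i}$. The weight of a walk is the product
of the weights of its arcs, and is $1$ if there is no arc. By the choice of
$\sigma$, we have $\prod_i w_{i,\tau(i)}\leq1$ for every permutation $\tau$.
As $w_{i,i}=1$, every cycle has weight at most $1$, so removing cycles from a
walk cannot decrease its weight. Hence the walks starting at $i$ have a largest
weight $x_i$, and $x_i\geq1$.

Placing the arc $(i,j)$ in front of a best walk from $j$ shows that
$w_{i,j}x_j\leq x_i$, that is,
\[
 m_{\sigma(i),j}\,x_j\leq m_{\sigma(i),i}\,x_i\qquad\text{for all } i,j.
\]
With $X=\Diag(x_1,\dots,x_n)$, the maximum of row $\sigma(i)$ of $X^{-1}MX$ is
therefore $m_{\sigma(i),i}\,x_i/x_{\sigma(i)}$. In the product over $i$, the
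factors $x_i$ cancel.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}
Fix $t>\gamma_k$, and put $g(t)=\prod_{i=1}^k\max(t,\gamma_i)$.
By~\eqref{e-factor}, the matrix $M=|A|\oplus t\,\Id$ satisfies
$\per_{\T}M=t^{n-k}g(t)>0$. Take $X$ from Lemma~\ref{lem-scaling}, and let
$r_1,\dots,r_n$ be the row maxima of $X^{-1}MX$. Their product is
$t^{n-k}g(t)$. Each of them is at least $t$, because $X^{-1}MX$ has the same
diagonal as $M$. Thus
\begin{equation}\label{e-rows}
 \prod_{i\in I}r_i=\frac{t^{n-k}g(t)}{\prod_{i\notin I}r_i}\leq g(t)
 \qquad\text{for every $k$-element set } I\subset[n].
\end{equation}
The matrix $B=X^{-1}AX$ has the same eigenvalues and the same pattern as $A$,
and $|b_{i,j}|\leq r_i\,(\pat A)_{i,j}$. Expanding a $k\times k$ minor and
using~\eqref{e-rows}, we get
\[
 |\det B[I,J]|\leq g(t)\,\per\bigl((\pat A)[I,J]\bigr),
\]
that is, $|\ext^kB|\leq g(t)\,\ext^k_{\per}(\pat A)$.
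Proposition~\ref{prop-standard} now gives
\[
 |\lambda_1\dotsm\lambda_k|=\rho(\ext^kB)\leq U_k\,g(t).
\]
As $t$ decreases to $\gamma_k$, the number $g(t)$ tends to
$\gamma_1\dotsm\gamma_k$.\qed

\begin{rmk*}
The combinatorial part of~\cite{agm} shows that the tropical compound
$(\per_{\T}|A[I,J]|)_{I,J}$ has all its geometric cycle means at most
$\gamma_1\dotsm\gamma_k$. This also follows from~\eqref{e-rows}: that matrix is
diagonally similar to the tropical compound of $|B|$, whose entries are at most
$g(t)$.
\end{rmk*}

\section{Optimality of the constant for full matrices}\label{sec-full}

For a matrix without zero entries, $U_k=\binom nk k!$. It is observed
in~\cite{agm}, by means of Hadamard's determinant inequality, that the bound is
not attained when $k=n\geq3$ and all entries have modulus one. The scaling
above allows a similar comparison for every matrix and every $k$.

\begin{prop}\label{prop-full}
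With the notation of Theorem~\ref{th-main},
\[
 |\lambda_1\dotsm\lambda_k|\leq
 \bigl(n/\sqrt{k}\,\bigr)^{k}\,\gamma_1\dotsm\gamma_k\,.
\]
If $k$ divides $n$, equality holds for a matrix whose entries all have modulus
one.
\end{prop}

\begin{proof}
In the proof of Theorem~\ref{th-main}, write $B=RC$, where
$R=\Diag(r_1,\dots,r_n)$ and $|c_{i,j}|\leq1$. The singular values
$s_1\geq\dots\geq s_n$ of $C$ satisfy
$\sum_i s_i^2=\sum_{i,j}|c_{i,j}|^2\leq n^2$. In the spectral norm, we have
$\|\ext^kR\|\leq g(t)$ by~\eqref{e-rows}, and $\|\ext^kC\|=s_1\dotsm s_k$. The
inequality of arithmetic and geometric means yields
\[
 \rho(\ext^kB)\leq\|\ext^kR\|\,\|\ext^kC\|\leq g(t)\,(n^2/k)^{k/2},
\]
and we let $t$ decrease to $\gamma_k$.

If $k$ divides $n$, let $A=F\otimes E$, where $F$ is the Fourier matrix of
order $k$, with entries of modulus one, and $E$ is the all-ones matrix of order
$n/k$. Since $F/\sqrt k$ is unitary, $A$ has $k$ eigenvalues of modulus
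$\sqrt k\cdot n/k=n/\sqrt k$, the others being zero. Moreover,
$q_A(t)=\max(t,1)^n$, so all the $\gamma_i$ equal $1$.
\end{proof}

Since $\binom nk\geq(n/k)^k$ and $k!\geq k^{k/2}$, the constant of
Proposition~\ref{prop-full} never exceeds $\binom nk k!$. For sparse matrices,
$U_k$ can be much smaller than either.

\end{document}
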